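\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Uniform Proof of the Huckleberry--Isaev Theorem\\ on Classical Symmetries of Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huckleberry and Isaev showed that if a classical simple real Lie group acts holomorphically on a complex manifold of sufficiently small dimension, then the manifold is an invariant domain in a flag manifold of the complexified group. Their proof goes through the real forms one at a time. We give a short proof that treats all real forms at once and needs no explicit description of orbits. It applies without change to the exceptional groups.
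\end{abstract}

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$ on which a connected real Lie group $G_0$ acts by holomorphic transformations. We write $\fg_0$ for the Lie algebra of $G_0$, $\fg$ for its complexification, and $G$ for the universal complexification of $G_0$. In the terminology of Huckleberry and Isaev \cite{HI}, $X$ has \emph{classical symmetries} if the action is almost effective and either $\fg$ is a classical simple complex Lie algebra (\emph{type I}), or $\fg_0$ is the real algebra underlying a classical simple complex algebra $\tilde\fg_0$ (\emph{type II}). The basic examples are the $G_0$-invariant domains in flag manifolds of $G$, such as the unit ball in $\PP^n$ for $G_0=PSU_{n,1}$. The main result of \cite{HI}, motivated by the characterization of the ball through its automorphism group, says that there are no other examples when $n$ is as small as possible.

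The classical algebra in question, $\fg$ or $\tilde\fg_0$, is exactly one of the following: $\mathfrak{sl}_k(\CC)$ with $k\ge2$ (series A), $\mathfrak{so}_k(\CC)$ with $k\ge5$ odd (series B), $\mathfrak{sp}_k(\CC)$ with $k\ge6$ even (series C), $\mathfrak{so}_k(\CC)$ with $k\ge8$ even (series D). \emph{Condition $(>)$} requires $k>n$ in series A and C, and $k>n+1$ in series B and D. \emph{Condition $(=)$} requires $k=n+1$ and $k=n+2$, respectively. The results to be proved are Theorems 1.2 and 1.3 of \cite{HI}.

\begin{theorem}\label{I}
Suppose that $X$ has classical symmetries of type I, that $n\ge2$, and that Condition $(>)$ holds. Then Condition $(=)$ holds. Moreover, $G$ has a maximal parabolic subgroup $H$ of maximal dimension such that $X$ is equivariantly biholomorphic to a connected $G_0$-invariant open subset of $Z=G/H$, where $G_0$ acts on $Z$ as a real form of $G$.
\end{theorem}

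\begin{theorem}\label{II}
For classical symmetries of type II, the same assumptions give the same conclusions, and the open subset is all of $Z$.
\end{theorem}

The proof in \cite{HI} has two stages. The first produces an equivariant local biholomorphism $\psi:X\to Z$. It uses anticanonical fibrations of the individual orbits, a structural analysis of the largest closed subgroups of a complex Lie group, and the dimensions of the smallest representations of $\fg$. The second stage shows that $\psi$ is injective. It runs through the list of real forms and their embeddings in $\fg$ and determines the orbits on $Z$ in each case, which for $\mathfrak{so}_8(\CC)$ involves computations with triality. We know of no other earlier proof.

We keep the two stages and simplify each. In Sections \ref{max} and \ref{iso} we define $\psi$ on all of $X$ at once, by sending a point to its isotropy subalgebra in $\fg$. Theorem \ref{II} follows in Section \ref{typeII}. The case analysis is replaced by one observation, proved in Section \ref{prep}: \emph{on the quotient of $G$ by a maximal parabolic subgroup, a real form cannot have both an orbit of codimension one and an orbit of codimension two.} So if hypersurface orbits occur, deleting all smaller orbits leaves a simply connected manifold, and each hypersurface orbit separates it. In Section \ref{proof} this lets us enlarge a domain of injectivity of $\psi$ until it is dense.

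That the algebra is classical is used only to express Conditions $(>)$ and $(=)$ in terms of
\[
d(\fg):=\text{the least codimension of a proper complex subalgebra of }\fg .
\]
The argument therefore proves more.

\begin{theorem}\label{general}
Let $G_0$ be any connected semisimple real Lie group acting non-trivially on $X$ by holomorphic transformations. Then $n\ge d(\fg)$. If $n=d(\fg)$, then $X$ is equivariantly biholomorphic to an invariant domain in $G/H$, where $H$ is a maximal parabolic subgroup of maximal dimension.
\end{theorem}

This covers the real forms of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ in dimensions $5$, $15$, $16$, $27$, $57$. The case analysis in \cite{HI} also yields explicit lists of invariant domains. These lists are not needed for the theorems above, and we do not rederive them.

Several ingredients are known. The map $\psi$ is a form of Tits' normalizer fibration \cite{T}, and isotropy subalgebras are a familiar tool for smooth actions in low dimensions (see \cite{S}). Lemma \ref{parabolic} is the semisimple case of Proposition 3.1 of \cite{HI}, where it is described as known to specialists. We prove it by the standard closed orbit argument. Lemmas \ref{strata} and \ref{wolf} belong to Wolf's theory \cite{W} (see also \cite{A}). The idea of enlarging an invariant domain of injectivity step by step occurs in the individual cases of \cite{HI} and, for complexified symmetric spaces, in the work of Geatti and Iannuzzi \cite{GI}. Our contribution is to combine it with the observation above. All the lemmas are proved below, using only textbook facts on algebraic groups, maximal compact subgroups and transversality.

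\section{Dimension-Theoretically Maximal Subalgebras}\label{max}

From now on $\fg_0$ is any non-zero semisimple real Lie algebra, $\sigma$ is the conjugation of $\fg$ with respect to $\fg_0$, and $d:=d(\fg)$. We regard a flag manifold $G/P$ as a conjugacy class of parabolic subalgebras of $\fg$. The group $G_0$ acts on it by $\Ad$, that is, through the canonical homomorphism $G_0\to G$, whose image is a real form of $G$. Recall that a flag manifold of a connected complex reductive group is compact, simply connected, and homogeneous under a maximal compact subgroup. Recall also that the boundary of an orbit of a complex algebraic group consists of orbits of smaller dimension (\cite{Bo}, 1.8).

\begin{lemma}\label{parabolic}
Every complex subalgebra of $\fg$ of codimension $d$ is parabolic.
\end{lemma}

\begin{proof}
These subalgebras form a closed $G$-invariant subvariety $\mathcal M$ of a Grassmannian. No $\fh\in\mathcal M$ is an ideal, since otherwise the preimage of a line in the semisimple algebra $\fg/\fh$ would be a larger proper subalgebra. The normalizer of $\fh$ is thus a proper subalgebra containing $\fh$, so it equals $\fh$. Hence all $G$-orbits in $\mathcal M$ have the same dimension $d$, and therefore all are closed. The orbit of $\fh$ is then projective, so the stabilizer of $\fh$ is parabolic. Its Lie algebra is $\fh$.
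\end{proof}

The subalgebras of codimension $d$ are therefore precisely the maximal parabolic subalgebras of maximal dimension. For a classical simple algebra, the quotient by a maximal parabolic subgroup is a component of the Grassmannian of $m$-planes in $\CC^k$, taken isotropic in series B, C, D. With $l=\lfloor k/2\rfloor$, the dimensions are as follows.
\[
\begin{array}{c|c|c|c}
\text{series}&\text{range of }m&\text{dimension}&\text{values at the endpoints}\\ \hline
\mathrm A&1\le m\le k-1&m(k-m)&k-1,\quad k-1\\
\mathrm C&1\le m\le l&m(k-m)-m(m-1)/2&k-1,\quad l(l+1)/2\\
\mathrm B&1\le m\le l&m(k-m)-m(m+1)/2&k-2,\quad l(l+1)/2\\
\mathrm D&1\le m\le l&m(k-m)-m(m+1)/2&k-2,\quad l(l-1)/2
\end{array}
\]
Each dimension is concave in $m$, and in the stated ranges of $k$ the second endpoint value is at least the first. So $d=k-1$ in series A and C, and $d=k-2$ in series B and D. For type II we have $\fg\simeq\tilde\fg_0\oplus\tilde\fg_0$, and a maximal parabolic subalgebra contains one of the summands, so $d(\fg)=d(\tilde\fg_0)$. For both types, then,
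\begin{equation}\label{conditions}
\text{Condition $(>)$ means $n\le d$, \ and \ Condition $(=)$ means $n=d$.}
\end{equation}

\section{The Isotropy Map}\label{iso}

Each $v\in\fg_0$ defines a holomorphic vector field $v_X(x)=\frac{d}{dt}\big|_{t=0}\exp(tv)x$ on $X$. We extend $v\mapsto v_X$ complex-linearly to $\fg$. The extension preserves brackets up to sign, so
\[
\fg_x:=\{v\in\fg: v_X(x)=0\}
\]
is a complex subalgebra of codimension at most $n$. For $g\in G_0$ we have $\fg_{gx}=\Ad(g)\fg_x$.

\begin{proposition}\label{local}
Suppose that $G_0$ acts non-trivially and $n\le d$. Then $n=d$, and $\psi(x):=\fg_x$ is a $G_0$-equivariant local biholomorphism from $X$ to $Z=G/H$, where $H$ is a maximal parabolic subgroup of maximal dimension.
\end{proposition}

\begin{proof}
Suppose first that $\fg_x=\fg$ for some $x$. The linear parts of the fields $v_X$ at $x$ give a representation of $\fg$ on $T_xX$. The stabilizer of a line has codimension at most $n-1<d$, so every line is invariant. Thus $\fg$ acts by scalars, and hence trivially because $\fg=[\fg,\fg]$. All the $v_X$ therefore vanish at $x$ to order at least $2$. If they all vanish to order at least $r\ge2$, their brackets vanish to order at least $2r-1>r$. Since $\fg=[\fg,\fg]$, induction shows that all the $v_X$ vanish to infinite order at $x$, and so vanish identically. This contradicts the non-triviality of the action.

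Hence $d\le\operatorname{codim}\fg_x\le n\le d$ for every $x$. So $n=d$, and the evaluation map $X\times\fg\to TX$ is a surjection of holomorphic vector bundles. Its kernel $\psi(x)$ depends holomorphically on $x$ and is parabolic by Lemma \ref{parabolic}. The parabolic subalgebras of codimension $d$ form finitely many compact conjugacy classes, so the connected set $\psi(X)$ lies in one class $Z$, of dimension $d=n$.

By equivariance, $d\psi$ carries $v_X$ to the corresponding field $v_Z$ for $v\in\fg_0$, and by complex linearity it does so for all $v\in\fg$. The fields $v_Z$ span every tangent space of $Z$. Thus $d\psi$ is everywhere surjective, hence bijective.
\end{proof}

\begin{remark}\label{cover}
For any equivariant local biholomorphism $\psi$, the isotropy groups of $x$ and $\psi(x)$ in $G_0$ have the same Lie algebra. So $\psi:G_0x\to G_0\psi(x)$ is a covering map, and one of these orbits is open if and only if the other is.
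\end{remark}

\section{Proof of Theorem \ref{II}}\label{typeII}

By \eqref{conditions} and Proposition \ref{local}, Condition $(=)$ holds and we have the map $\psi:X\to Z$. The conjugation $\sigma$ interchanges the two simple ideals of $\fg$, and each $\fp\in Z$ contains one of them. If $v$ lies in the other ideal, then $v=(v+\sigma v)-\sigma v\in\fg_0+\fp$. Hence $\fg_0+\fp=\fg$, so all $G_0$-orbits in $Z$ are open, and the same is true in $X$. Being connected, $X$ and $Z$ are single orbits. Then $\psi$ is a covering of the simply connected manifold $Z$, and so it is a biholomorphism. \qed

\section{Preparation for the Proof of Theorem \ref{I}}\label{prep}

In this section $Z=G/P$ is any flag manifold, and $Z_j$ is the union of the $G_0$-orbits of real codimension $j$ in $Z$. Only the adjoint actions matter here, so we may replace $G$ and $G_0$ by their adjoint groups.

The subalgebras $\sigma\fp$, $\fp\in Z$, form a flag manifold $Z'$ of the same dimension as $Z$. By the Bruhat decomposition, $G$ has finitely many orbits in $Z\times Z'$. Let $\Omega_j$ be the union of those of complex codimension $j$. It is a locally closed complex submanifold, and $\bigcup_{i\ge j}\Omega_i$ is closed.

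\begin{lemma}\label{strata}
We have $Z_j=\{\fp\in Z:(\fp,\sigma\fp)\in\Omega_j\}$. If non-empty, $Z_j$ is an embedded submanifold of codimension $j$ whose connected components are $G_0$-orbits. The set $\bigcup_{i\ge j}Z_i$ is closed.
\end{lemma}

\begin{proof}
Since $\fg_0\cap\fp$ is a real form of $\fp\cap\sigma\fp$, we have $\dim_\RR G_0\cdot\fp=\dim_\CC G\cdot(\fp,\sigma\fp)$. Also $\dim_\RR Z=\dim_\CC(Z\times Z')$. This proves the first statement, and the last one follows from it.

The antiholomorphic involution $(\fp,\fq)\mapsto(\sigma\fq,\sigma\fp)$ of $Z\times Z'$ preserves $\Omega_j$, and $\fp\mapsto(\fp,\sigma\fp)$ identifies $Z$ with its fixed point set. So $Z_j$ is the fixed point set of an antiholomorphic involution of $\Omega_j$, and hence a submanifold of real dimension $\dim_\CC\Omega_j$. The orbits in $Z_j$ are connected and have this same dimension, so they are its components.
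\end{proof}

The next lemma is the observation stated in the introduction.

\begin{lemma}\label{gap}
If $P$ is a maximal parabolic subgroup, then $Z_1$ or $Z_2$ is empty.
\end{lemma}

\begin{proof}
By Lemma \ref{strata}, it suffices to show that $\Omega_1$ or $\Omega_2$ is empty. Choose opposite Borel subgroups $B\subset P$ and $B^-$, and write $Z'=G/Q$ with $Q\supset B^-$. The subgroup $Q$ is also maximal parabolic. So the Weyl groups $W_P$ and $W_Q$ are each generated by all simple reflections but one. Let $s$ and $t$, respectively, be the omitted reflections.

The $G$-orbits in $G/P\times G/Q$ correspond to the double cosets in $Q\backslash G/P$, with codimensions preserved. By the Bruhat decomposition (\cite{Bou}, Ch.~IV, \S2), these double cosets are the sets
\[
QwP=\bigcup_{u\in W_QwW_P}B^-uB,
\]
and the codimension of $B^-uB$ is the length $\ell(u)$. Thus $QwP$ has codimension $\ell(w)$ if $w$ is chosen shortest in $W_QwW_P$. A reduced word for such a $w\ne e$ begins with $t$ and ends with $s$, since otherwise its first or last letter could be deleted without leaving $W_QwW_P$. Hence $\ell(w)=1$ forces $s=t$, while $\ell(w)=2$ forces $s\ne t$.
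\end{proof}

We also need the following theorem of Wolf (\cite{W}, Theorem 5.4), which is quoted in \cite{HI} as well. For completeness we prove it, by the usual method of retracting onto a compact complex orbit. We use the Cartan--Iwasawa--Malcev theorem: in a Lie group with finitely many components, every compact subgroup lies in a maximal one, and the quotient by a maximal compact subgroup is contractible (\cite{Ho}, Ch.~XV, \S3).

\begin{lemma}\label{wolf}
Every open $G_0$-orbit $D\subset Z$ is simply connected.
\end{lemma}

\begin{proof}
By Lemma \ref{strata}, applied to the manifold of Borel subalgebras, the Borel subalgebras $\fb$ that are opposite to $\sigma\fb$ are dense. So one of them lies in some $\fp\in D$. Let $h$ be the element of the Cartan subalgebra $\fb\cap\sigma\fb$ on which all simple roots of $\fb$ equal $1$. Then $\sigma h$ is the corresponding element for the opposite Borel subalgebra $\sigma\fb$, so $\sigma h=-h$. Thus $ih\in\fg_0\cap\fp$. As $\ad h$ is diagonalizable with integer eigenvalues, $ih$ generates a circle in the stabilizer $L\subset G_0$ of $\fp$.

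The group $L$ is open in a real algebraic group, so it has finitely many components. Choose a maximal compact subgroup $M$ of $L$ containing the circle, and a maximal compact subgroup $K_0$ of $G_0$ containing $M$. Then $K_0\cap L=M$. Since $L/M$ and $G_0/K_0$ are contractible, the spaces $D=G_0/L$, $G_0/M$ and $K_0/M=K_0\cdot\fp$ are homotopy equivalent.

Let $K\subset G$ be the complexification of the connected group $K_0$. Its Lie algebra $\fk$ contains $h$. Therefore $\fk\cap\fb$ is the sum of the eigenspaces of $\ad h$ in $\fk$ with non-negative eigenvalues, which is a parabolic subalgebra of $\fk$. As $\fk\cap\fb\subset\fp$, the orbit $K\cdot\fp$ is a flag manifold of $K$. It is thus simply connected and equal to $K_0\cdot\fp$.
\end{proof}

\section{Proof of Theorems \ref{I} and \ref{general}}\label{proof}

By \eqref{conditions} and Proposition \ref{local}, both theorems reduce to the following statement.

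\begin{proposition}\label{injective}
Let $Z=G/P$ with $P$ a maximal parabolic subgroup, and let $X$ be connected. Then every $G_0$-equivariant local biholomorphism $\psi:X\to Z$ is injective.
\end{proposition}

\begin{proof}
We begin with two facts about an open set $T\subset X$ on which $\psi$ is injective.
\begin{itemize}
\item[(a)] If $x\in\overline T$, $x'\in T$ and $\psi(x)=\psi(x')$, then $x=x'$.
\item[(b)] The map $\psi$ is injective on the interior of $\overline T$.
\end{itemize}
For (a), take $x_\nu\in T$ with $x_\nu\to x$. Then also $x_\nu=(\psi|_T)^{-1}(\psi(x_\nu))\to x'$, and $X$ is Hausdorff. For (b), two distinct interior points with the same image would have disjoint neighborhoods in $\overline T$ with the same image. A point of $T$ in the first neighborhood would then share its image with a point of the second, contrary to (a).

Put $Z^*:=Z_0\cup Z_1$ and $X^*:=\psi^{-1}(Z^*)$. By Lemma \ref{strata}, $X\setminus X^*$ is closed and is a finite union of submanifolds of codimension at least $2$. So $X^*$ is open, dense and connected. By Remark \ref{cover} and Lemma \ref{wolf}, $\psi$ is injective on each open orbit in $X$. Zorn's lemma now gives a maximal non-empty invariant domain $T\subset X^*$ on which $\psi$ is injective. By (b), it suffices to show that $T=X^*$.

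Suppose not, and take $x\in X^*\cap\partial T$. The orbit $G_0x$ lies in $\partial T$, so it is not open. Hence $\Sigma:=G_0\psi(x)$ is a component of $Z_1$, and thus a hypersurface that is closed in $Z^*$. By (a), $\Sigma$ does not meet $\psi(T)$. Since $Z_1\ne\emptyset$, Lemma \ref{gap} gives $Z_2=\emptyset$. So $Z^*$ is obtained from the simply connected manifold $Z$ by deleting a closed finite union of submanifolds of codimension at least $3$. By transversality, $Z^*$ is simply connected.

Choose an open neighborhood $V\subset X^*$ of $x$ that $\psi$ maps diffeomorphically onto a real coordinate ball, in which $Z_1$ and $\Sigma$ both appear as the equatorial disc. Let $V_+$ and $V_-$ be the parts of $V$ over the two open half-balls. Each $V_\pm$ is connected and is covered by open orbits, so it lies in a single open orbit $O_\pm$. The open set $T$ meets $V$, so it meets one of the two halves, say $V_+$. Then $O_+\subset T$.

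We claim that $\psi(T)\cap\psi(O_-)=\emptyset$. Otherwise $\psi(T)\cup\psi(O_-)$ is a connected open subset of $Z^*\setminus\Sigma$ containing both half-balls. A short segment transverse to the equatorial disc can then be closed up by a path in this set. The resulting loop has intersection number $1$ modulo $2$ with $\Sigma$, which is impossible because the loop is contractible in $Z^*$.

Consequently $\psi$ is injective on $T\cup O_-$. The closure of this set is invariant and contains $V$, so it contains the invariant domain $T\cup G_0V\subset X^*$. By (b), $\psi$ is injective on that domain. Since it contains $x\notin T$, this contradicts the maximality of $T$.
\end{proof}

The map $\psi$ of Proposition \ref{local} is therefore an equivariant biholomorphism from $X$ onto a connected $G_0$-invariant open subset of $G/H$. This completes the proof of Theorems \ref{I} and \ref{general}.

\begin{remark}
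Proposition \ref{injective} can fail if $P$ is not maximal. Let $G_0$ be the universal cover of $SU_{1,1}\times SU_{1,1}$, acting on $\PP^1\times\PP^1$. Here $Z_1$ and $Z_2$ are both non-empty, and $Z_2$ is the torus $|z|=|w|=1$. The complement $U$ of this torus retracts, by $(z,w)\mapsto(|z|,|w|)$, onto the punctured square $[0,\infty]^2\setminus\{(1,1)\}$. So $U$ is not simply connected, and its universal covering is an equivariant local biholomorphism that is not injective.
\end{remark}

\end{document}
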